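\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}

\title[Optimal Hardy constants on the Heisenberg group]{The optimal constant in Hardy's inequality for fractional powers of the sublaplacian on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy inequality, optimal constant, sublaplacian, Heisenberg group, Laguerre functions, uncertainty principle}
\subjclass[2020]{Primary: 43A80. Secondary: 26D15, 33C45, 46E35}

\begin{document}

\begin{abstract}
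We determine the optimal constant in Hardy's inequality with the homogeneous weight $|x|^{-2s}$ on the Heisenberg group $\He^n$, for the conformally invariant and the pure fractional powers of the sublaplacian, in the whole range $0<s<n+1$. It is $4^s$ divided by the largest eigenvalue of an explicit matrix. For one quotient of conformally invariant powers it equals a product $K_{n,s}$ of gamma factors. For the conformally invariant power itself it lies between $K_{n,s}$ and $(1+\frac{s}{n+1})K_{n,s}$. We also find two terms of its expansion as $n\to\infty$, and these rule out a gamma function formula of the Euclidean kind. The results answer questions of L. Roncal and S. Thangavelu. The proofs rest on the positivity of the weight in the Laguerre representation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Hardy's inequality measures how singular an attractive potential can be before it destroys the positivity of an operator, and the optimal constant is the critical coupling. On $\R^n$ this constant is known. For $0<s<n/2$,
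\begin{equation}\label{eq:eucl}
4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}\int_{\R^n}\frac{|f(x)|^2}{|x|^{2s}}\,dx\le\langle(-\Delta)^sf,f\rangle
\end{equation}
is sharp, see I. Herbst \cite{He}, W. Beckner \cite{Be1}, D. Yafaev \cite{Ya}, and R. L. Frank, E. H. Lieb and R. Seiringer \cite{FLS}.

We study the same problem on the Heisenberg group $\He^n=\C^n\times\R$. Let $\cL$ be the sublaplacian, let $T=\partial_w$, let $|x|=(|z|^4+16w^2)^{1/4}$ be the Kor\'anyi norm of $x=(z,w)$, and put
$$N=n+1,$$
which is half the homogeneous dimension. The joint spectrum of $|T|$ and $\cL$ is parametrized by $(|\la|,(2k+n)|\la|)$, $k=0,1,\dots$. We call an operator $A$ \emph{admissible of order $2s$} if it has a spectral multiplier $m_k|\la|^s$, where $m_k$ is positive, nondecreasing, and comparable to $(k+1)^s$. The main examples are the pure power $\cL^s$, the conformally invariant power $\cL_s$ and, for $0<s<1$, the operator $\Lambda_s=\cL_{1-s}^{-1}\cL$. For these, $m_k$ is respectively
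\begin{equation}\label{eq:mult}
(2k+n)^s,\qquad 2^s\frac{\Gamma(k+\frac{N+s}2)}{\Gamma(k+\frac{N-s}2)},\qquad 2^{s-1}(2k+n)\frac{\Gamma(k+\frac{n+s}2)}{\Gamma(k+\frac{n+2-s}2)}.
\end{equation}
We write $C(A)$ for the largest constant such that
\begin{equation}\label{eq:hardy}
C(A)\int_{\He^n}\frac{|f(x)|^2}{|x|^{2s}}\,dx\le\langle Af,f\rangle
\end{equation}
for all $f$ in $W^{s,2}(\He^n)$, the domain of $\cL^{s/2}$. The full range of the problem is $0<s<N$, since for $s\ge N$ the weight is not locally integrable.

Inequality \eqref{eq:hardy} is known with unspecified constants, see \cite{BCG,CCR}. Roncal and Thangavelu \cite{RT1} proved two explicit inequalities. The first has a non-homogeneous weight and is sharp. The second \cite[Theorems 1.5 and 1.6]{RT1} is \eqref{eq:hardy} for $\Lambda_s$ and $\cL^s$, $0<s<1$. For $\Lambda_s$ their argument gives the constant
\begin{equation}\label{eq:B}
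B_{n,s}=\frac{8^s\,\Gamma(\frac{n+s}2)^2}{\Gamma(1-s)\Gamma(\frac n2)^2}
\end{equation}
(see Remark \ref{rem:RT} on the normalization), and they left its optimality open. In \cite{RT2} they obtained a sharp inequality for $\cL_s$, $0<s<1$, with a non-explicit homogeneous weight, and asked for the sharp inequality with the weight $|x|^{-2s}$.

The problem has remained open even for $s=1$. The sharp inequality of N. Garofalo and E. Lanconelli \cite{GL} has the degenerate weight $|z|^2|x|^{-4}$, and Beckner's sharp Stein--Weiss inequalities \cite{Be2} involve powers of $|z|$. For the weight $|x|^{-2}$, the best bound we know of is the recent one of L. D'Arca, L. Fanelli, V. Franceschi and D. Prandi \cite{DFFP}:
\begin{equation}\label{eq:DFFP}
C(\cL)\ge \frac{n^4}{(n+1)^2}.
\end{equation}

To state our first result we need a matrix. For real $d\ge1$ and $0<s<d+1$, let $\alpha=s/2$, $c=(d+1)/2$ and $\gamma_k=\Gamma(k+c)/\sqrt{k!\,\Gamma(k+d)}$. For integers $j,k\ge0$ define
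\begin{equation}\label{eq:PR}
\begin{aligned}
P_{jk}&=\frac{\Gamma(j+c-\alpha)}{\Gamma(\alpha)\Gamma(j+c)}\,\frac{\Gamma(k-j+\alpha)}{(k-j)!}\,\frac{\gamma_j}{\gamma_k}\quad(j\le k),\qquad P_{jk}=0\quad(j>k),\\
R_{jk}&=\frac{\Gamma(j+c-\alpha)}{\Gamma(\alpha)\Gamma(j+c)}\,\frac{\Gamma(j+k+d)}{\Gamma(j+k+d+1-\alpha)}\,\gamma_j\gamma_k,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:M}
M^{(d)}_{kl}=\sum_{j=0}^kP_{jk}(P_{jl}+R_{jl}),\qquad M=M^{(n)}.
\end{equation}

\begin{thm}[The optimal constant]\label{thm:opt}
Let $n\ge1$, $0<s<n+1$, and let $A$ be admissible with multiplier $m_k|\la|^s$. The matrix $S=(M_{kl}/\sqrt{m_km_l})_{k,l\ge0}$ is a compact, symmetric, nonnegative operator on $\ell^2$. If $\rho$ is its largest eigenvalue, then
$$C(A)=\frac{4^s}{\rho}.$$
Inequality \eqref{eq:hardy} is strict for every nonzero $f\in W^{s,2}(\He^n)$, and its constant cannot be improved for functions radial in $z$. Moreover, $\rho$ is the increasing limit of the largest eigenvalues of the finite sections of $S$, and
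\begin{equation}\label{eq:minmax}
\rho=\min_{v}\,\sup_{k\ge0}\frac{1}{m_kv_k}\sum_{l=0}^\infty M_{kl}v_l,
\end{equation}
where $v$ runs over all positive sequences.
\end{thm}

The eigenvalue can be found in closed form for a suitable quotient of two conformally invariant powers. Let
\begin{equation}\label{eq:K}
\Theta_s=\cL_{\frac{N+s}2}\,\cL_{\frac{N-s}2}^{-1},\qquad
K_{n,s}=8^s\,\frac{\Gamma(\frac{N+s}2)\,\Gamma(\frac{N+s}4)^2}{\Gamma(\frac{N-s}2)\,\Gamma(\frac{N-s}4)^2}.
\end{equation}

\begin{thm}[A sharp Hardy inequality in closed form]\label{thm:closed}
Let $n\ge1$ and $0<s<n+1$. Then
$$K_{n,s}\int_{\He^n}\frac{|f(x)|^2}{|x|^{2s}}\,dx\le\langle\Theta_sf,f\rangle,\qquad f\in W^{s,2}(\He^n),$$
and the constant $K_{n,s}$ is optimal.
\end{thm}

For $s=2$ and $n\ge2$ the operator $\Theta_s$ is differential, and we get the Rellich inequality
$$(n-1)^3(n+1)\int_{\He^n}\frac{|f(x)|^2}{|x|^4}\,dx\le\|\cL f\|_2^2-\frac{(n+1)^2}4\|Tf\|_2^2,$$
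with the best constant on the left. The operator $\Theta_s$ lies below all three operators in \eqref{eq:mult}, and $K_{n,s}$ determines $C(\cL_s)$ to within a factor smaller than $2$.

\begin{thm}[Two-sided bounds]\label{thm:bounds}
Let $n\ge1$ and $0<s<n+1$. Then
$$K_{n,s}<C(\cL_s)<\Big(1+\frac s{n+1}\Big)K_{n,s},\qquad\text{and}\qquad K_{n,s}<C(\cL^s).$$
If $0<s<1$, then also
$$\max\{K_{n,s},B_{n,s}\}<C(\Lambda_s)\le C(\cL^s)\le C(\cL_s).$$
\end{thm}

Thus $B_{n,s}$ is never optimal. It grows like $n^s$ and tends to $0$ as $s\to1$, whereas $K_{n,s}\sim n^{2s}$. For $s=1$, the log-convexity of $\Gamma$ gives
$$C(\cL)>K_{n,1}=4n\,\frac{\Gamma(\frac{n+2}4)^2}{\Gamma(\frac n4)^2}\ge\frac{n^3}{n+2},$$
which improves \eqref{eq:DFFP} in every dimension. The upper bound for $C(\cL_s)$ is asymptotically exact at both ends of the range of $s$, see Remark \ref{rem:end}.

For the operators in \eqref{eq:mult} our answer is an eigenvalue, and we do not have a closed formula for it. In view of \eqref{eq:eucl} and Theorem \ref{thm:closed} one would hope for a quotient of gamma functions. Our last theorem shows that there is no such formula.

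\begin{thm}[Large dimensions]\label{thm:asym}
Fix $s>0$, and let $A$ be $\cL_s$, $\cL^s$ or, if $s<1$, $\Lambda_s$. As $n\to\infty$,
$$C(A)=n^{2s}\Big(1-\frac{(2-\sqrt2)s}{n}+O(n^{-2})\Big).$$
Consequently, if $s$ is rational, $C(A)$ does not agree for all large $n$ with any finite product $c_0c_1^n\prod_i\Gamma(p_in+q_i)^{e_i}$ with $c_0,c_1,p_i>0$ and $p_i,q_i,e_i$ rational.
\end{thm}

As in \cite{Be1,CCR,RT1}, the Hardy inequalities give uncertainty principles. The second inequality below supplies an explicit constant in the $L^2$ case of the logarithmic inequality of \cite{CCR} on $\He^n$. Here $\psi=\Gamma'/\Gamma$.

\begin{cor}[Uncertainty principles]\label{cor:up}
Let $f\in C_0^\infty(\He^n)$ with $\|f\|_2=1$. For $0<s<n+1$ and $A$ equal to $\Theta_s$, $\cL_s$ or $\cL^s$,
$$K_{n,s}\le\langle Af,f\rangle\int_{\He^n}|x|^{2s}|f(x)|^2\,dx.$$
Moreover,
$$\log 8+\psi\Big(\frac{n+1}2\Big)+\psi\Big(\frac{n+1}4\Big)\le\langle(\log\cL)f,f\rangle+\int_{\He^n}|f(x)|^2\log(|x|^2)\,dx.$$
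\end{cor}

\begin{rem}\label{rem:RT}
In the arXiv version of \cite{RT1} the constant is printed as $4^nB_{n,s}$. The factor $4^n$ appears when the ground state $4^n|x|^{-2n}$ is replaced by $|x|^{-2n}$ at the end of the proof. It has to be removed: $4^nB_{n,s}\to4^n$ as $s\to0$, while $C(\Lambda_s)\to1$ by Theorem \ref{thm:bounds}. We reprove the inequality with the constant \eqref{eq:B} in Subsection \ref{sub:bounds}.
\end{rem}

Our method is to work entirely on the Fourier side. This is familiar on $\R^n$, where the weight has a positive Fourier transform and one applies a Schur test in momentum space, see \cite{LY,FLS}. The separation by spherical harmonics and dilations follows \cite{Ya}. We expand powers of the norm in Laguerre functions by the Laplace transform method of M. Cowling and U. Haagerup \cite{CH}, which is also used in \cite{RT1}. The two new facts are that multiplication by $|x|^{-2s}$ has a positive kernel in the Laguerre representation, and that the matrix obtained by integrating out the dilations decreases with the degree of the spherical harmonic. The second fact takes the place of a rearrangement inequality.

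Section \ref{sec:prelim} contains the spectral decomposition and a comparison of the multipliers. In Section \ref{sec:kernel} we compute the kernel of the weight, and in Section \ref{sec:matrix} we study the matrix $M$. Theorems \ref{thm:opt}--\ref{thm:bounds} and Corollary \ref{cor:up} are proved in Section \ref{sec:hardy}, and Theorem \ref{thm:asym} in Section \ref{sec:asym}.

\section{Preliminaries on the Heisenberg group}\label{sec:prelim}

\subsection{Laguerre functions and the sublaplacian}\label{sub:spec}

We use the normalizations of \cite{RT1}, and refer to \cite{Th} for background. With $\nabla$ the horizontal gradient,
$$\cL=\nabla^*\nabla=-\Delta_z-\frac14|z|^2\partial_w^2+i\sum_{j=1}^n(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})\partial_w.$$
The space $C_0^\infty(\He^n)$ is dense in $W^{s,2}(\He^n)$, see \cite{Fo}. We use the variables
$$y=\tfrac14|z|^2,\qquad\zeta=y+iw,\qquad\text{so that}\qquad|x|^2=4|\zeta|.$$
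For $d\ge1$ and $\la\neq0$, the Laguerre functions
$$e_k^\la(y)=\Big(\frac{k!}{\Gamma(k+d)}\Big)^{1/2}(2|\la|)^{d/2}L_k^{d-1}(2|\la|y)e^{-|\la|y},\qquad k\ge0,$$
form an orthonormal basis of $L^2(\R^+,y^{d-1}dy)$. We denote the inner product of this space by $(\cdot,\cdot)$. Every $F\in L^2(\R^+\times\R,y^{d-1}dy\,dw)$ has an expansion
\begin{equation}\label{eq:exp}
F(y,w)=\frac1{\sqrt{2\pi}}\int_\R\sum_kF_k(\la)e_k^\la(y)e^{-i\la w}\,d\la,\qquad\|F\|^2=\sum_k\int_\R|F_k(\la)|^2d\la.
\end{equation}

Choose an orthogonal basis of $L^2(\mathbb S^{2n-1})$ made of restrictions of harmonic polynomials $Y$ of bidegree $(p,q)$, and put $d_Y=n+p+q$. Normalize $Y$ so that $\int_{\C^n}|Y|^2V(y)\,dz=\int_0^\infty V(y)y^{d_Y-1}dy$ for all $V\ge0$. Writing $f=\sum_YY(z)F_Y(y,w)$, we have
\begin{equation}\label{eq:weightsplit}
\int_{\He^n}\frac{|f|^2}{|x|^{2s}}\,dx=4^{-s}\sum_Y\iint|\zeta|^{-s}|F_Y|^2y^{d_Y-1}\,dy\,dw.
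\end{equation}
Expand $F_Y$ as in \eqref{eq:exp} with $d=d_Y$, and call its coefficients $F_{Y,k}$. By the Laguerre differential equation, $Y(z)e_k^\la(y)e^{-i\la w}$ is an eigenfunction of $\cL$ with eigenvalue $(2k+d_Y)|\la|+(p-q)\la$. This equals $(2k'+n)|\la|$, with $k'=k+p$ for $\la>0$ and $k'=k+q$ for $\la<0$. An admissible $A$ multiplies this function by $m_{k'}|\la|^s$, and $m_{k'}\ge m_k$. Hence
\begin{equation}\label{eq:energysplit}
\langle Af,f\rangle\ge\sum_Y\sum_km_k\int_\R|\la|^s|F_{Y,k}(\la)|^2\,d\la,
\end{equation}
with equality if $f$ is radial in $z$.

\subsection{Fractional powers of the sublaplacian}

Put
\begin{equation}\label{eq:ab}
a=\frac{N-s}4,\qquad b=\frac{N+s}4,\qquad\text{so that}\qquad N=2(a+b),\quad s=2(b-a).
\end{equation}
By \eqref{eq:mult}, the multiplier of $\Theta_s=\cL_{2b}\cL_{2a}^{-1}$ is $m_k^*|\la|^s$, where
\begin{equation}\label{eq:mstar}
m_k^*=2^s\frac{\Gamma(k+N-a)\Gamma(k+b)}{\Gamma(k+a)\Gamma(k+N-b)}.
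\end{equation}

\begin{lem}\label{lem:order}
Let $0<s<N$. The operators $\Theta_s$, $\cL_s$, $\cL^s$ and, for $s<1$, $\Lambda_s$ are admissible. For the last three, $m_k>m_k^*$ for all $k$. If $s<1$, then $\Lambda_s\le\cL^s\le\cL_s$. Finally, for fixed $s$, the multipliers of $\cL_s$ and $\Lambda_s$ are $(2k+n)^s|\la|^s(1+O(n^{-2}))$ as $n\to\infty$, uniformly in $k$.
\end{lem}

\begin{proof}
Gauss' formula $\psi(u)=\int_0^\infty\big(\frac{e^{-t}}t-\frac{e^{-ut}}{1-e^{-t}}\big)dt$ gives, for $|\beta|<N$,
$$\log\frac{\Gamma(k+\frac{N+\beta}2)}{\Gamma(k+\frac{N-\beta}2)}=\int_0^\infty\Big(\beta e^{-t}-e^{-(k+n/2)t}\,\frac{\sinh(\beta t/2)}{\sinh(t/2)}\Big)\frac{dt}t.$$
Therefore, in all four cases,
$$\log(2^{-s}m_k)=\int_0^\infty\big(se^{-t}-e^{-(k+n/2)t}g(t)\big)\frac{dt}t.$$
Here $g=s$ for $\cL^s$, by Frullani's integral. For $\cL_s$, $\Lambda_s$ and $\Theta_s$ we have
$$g(t)=g_\kappa(t):=\frac{2\sinh(st/4)\cosh(\kappa t/4)}{\sinh(t/2)},$$
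with $\kappa=s$, $2-s$ and $N$ respectively. Since $g>0$, the sequence $m_k$ increases, and $m_k\sim(2k)^s$ by Stirling's formula.

The function $g_\kappa$ increases with $\kappa>0$, and $g_N\ge g_2>\frac{st}2\coth\frac t2>s$. This gives $m_k>m_k^*$. For $s<1$, the convexity of $\sinh$ gives
$$g_s=\frac{\sinh(st/2)}{\sinh(t/2)}<s<1-\frac{\sinh((1-s)t/2)}{\sinh(t/2)}=g_{2-s},$$
which is the stated ordering. For fixed $s$ and $\kappa$ we have $|g_\kappa(t)-s|\le Ct^2e^{Ct}$, and the last assertion follows.
\end{proof}

\section{The weight in the Laguerre representation}\label{sec:kernel}

In this section $d\ge1$ and $0<s<d+1$ are fixed, and $\alpha=s/2$.

\subsection{Positivity of the kernel}

For $\nu>0$ and $\mu<\nu$, $\mu\ne0$, let
$$J_{jl}(\nu,\mu)=(e^{-(\nu-\mu)y}e_l^\mu,e_j^\nu).$$

\begin{lem}\label{lem:J}
Let $\omega_k=\sqrt{k!\,\Gamma(k+d)}$. If $0<\mu<\nu$ and $t=\mu/\nu$, then $J_{jl}(\nu,\mu)=0$ for $j>l$, and
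$$J_{jl}(\nu,\mu)=\frac{\omega_l}{\omega_j\,(l-j)!}\,t^{j+d/2}(1-t)^{l-j}\qquad\text{for }j\le l.$$
If $\mu<0<\nu$ and $t=|\mu|/(\nu+|\mu|)$, then
$$J_{jl}(\nu,\mu)=\frac{\Gamma(j+l+d)}{\omega_j\omega_l}\,t^{j+d/2}(1-t)^{l+d/2}.$$
\end{lem}

\begin{proof}
The generating function $\sum_lL_l^{d-1}(r)\xi^l=(1-\xi)^{-d}e^{-r\xi/(1-\xi)}$ shows that, for small $\xi$ and $\eta$,
\begin{multline*}
\sum_{l,j}\xi^l\eta^j\int_0^\infty e^{-r}L_l^{d-1}(tr)L_j^{d-1}(t'r)r^{d-1}dr\\
=\Gamma(d)\big[(1-\xi)(1-\eta)+t\xi(1-\eta)+t'\eta(1-\xi)\big]^{-d}.
\end{multline*}
In the first case put $r=2\nu y$. Then $t'=1$, and the bracket is $1-(1-t)\xi-t\xi\eta$. In the second case put $r=2(\nu+|\mu|)y$. Then $t'=1-t$, and the bracket is $1-(1-t)\xi-t\eta$. In both cases $J_{jl}$ is the coefficient of $\xi^l\eta^j$ multiplied by $(tt')^{d/2}j!\,l!/(\omega_j\omega_l)$. The multinomial expansion gives the result.
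\end{proof}

Let $\la>0$, $\mu\neq0$ and $r>|\la-\mu|$. Then $\nu=(r+\la+\mu)/2$ exceeds $\la$ and $\mu$, and Parseval's formula in the basis $e_j^\nu$ gives
\begin{equation}\label{eq:pos}
(e^{-ry}e_k^\la,e_l^\mu)=\sum_{j=0}^kJ_{jk}(\nu,\la)J_{jl}(\nu,\mu)>0.
\end{equation}
Since $e_k^\la$ is even in $\la$, the left side is positive for $\la<0$ too.

For $\beta>0$, writing $\zeta^{-\beta/2}$ and $\bar\zeta^{-\beta/2}$ as Laplace transforms, we get
\begin{equation}\label{eq:laplace}
|\zeta|^{-\beta}=\frac1{\Gamma(\beta/2)^2}\int_0^\infty\!\!\int_0^\infty(pq)^{\beta/2-1}e^{-p\zeta-q\bar\zeta}\,dp\,dq=\int_\R W_\beta(\la,y)e^{-i\la w}d\la,
\end{equation}
where
$$W_\beta(\la,y)=\frac1{\Gamma(\beta/2)^2}\int_0^\infty\big(q(q+|\la|)\big)^{\beta/2-1}e^{-(2q+|\la|)y}\,dq.$$
For $\la\ne\mu$ define
$$\cG(\la,k;\mu,l)=\int_0^\infty W_s(\la-\mu,y)\,e_k^\la(y)e_l^\mu(y)\,y^{d-1}dy.$$

\begin{prop}\label{prop:kernel}
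The kernel $\cG$ is positive and symmetric, and $\cG(t\la,k;t\mu,l)=|t|^{s-1}\cG(\la,k;\mu,l)$ for real $t\ne0$. For $\la>0$,
\begin{equation}\label{eq:G}
\cG(\la,k;\mu,l)=\frac1{\Gamma(\alpha)^2}\sum_{j=0}^k\int_{\max(\la,\mu)}^\infty\big((\nu-\la)(\nu-\mu)\big)^{\alpha-1}J_{jk}(\nu,\la)J_{jl}(\nu,\mu)\,d\nu.
\end{equation}
Suppose that only finitely many of the $F_k$ in \eqref{eq:exp} are nonzero, and that they are bounded with compact support in $\R\setminus\{0\}$. Then
\begin{equation}\label{eq:form}
\iint|\zeta|^{-s}|F|^2y^{d-1}dy\,dw=\sum_{k,l}\iint\cG(\la,k;\mu,l)F_k(\la)\overline{F_l(\mu)}\,d\la\,d\mu.
\end{equation}
\end{prop}

\begin{proof}
On compact sets of $\la\ne0$ we have $|e_k^\la(y)|\le Ce^{-\varepsilon y}$. Since $s<d+1$, the integral of $(pq)^{\alpha-1}(p+q+\varepsilon)^{-d}$ is finite over every strip $|p-q|\le L$ of the quadrant $p,q>0$, and over every half-line $p-q=\text{const}\ne0$ in it. This justifies the changes in the order of integration below.

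Symmetry and homogeneity follow from the definition. Inserting \eqref{eq:pos} in the definition gives \eqref{eq:G}, and hence positivity. By \eqref{eq:laplace}, multiplication by $|\zeta|^{-s}$ is convolution with $W_s(\cdot,y)\in L^1(\R)$ in the variable $\la$. Plancherel's theorem in $w$ then gives \eqref{eq:form}.
\end{proof}

\subsection{The action on powers of the norm}

For real $\tau$ let
\begin{equation}\label{eq:Mtau}
M^{(d)}_{kl}(\tau)=\int_\R\cG(1,k;\mu,l)\,|\mu|^{\tau-\alpha-1/2}\,d\mu\in(0,\infty].
\end{equation}
Symmetry, homogeneity and the substitution $\mu\to1/\mu$ show that
\begin{equation}\label{eq:sym}
M^{(d)}_{kl}(\tau)=M^{(d)}_{lk}(-\tau).
\end{equation}

\begin{prop}\label{prop:entries}
The number $M^{(d)}_{kl}(0)$ equals the entry $M^{(d)}_{kl}$ defined in \eqref{eq:M}. In particular, $M^{(d)}$ is symmetric.
\end{prop}

\begin{proof}
With the substitutions in Lemma \ref{lem:J}, the following are beta integrals:
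\begin{align*}
\int_0^\nu(\nu-\mu)^{\alpha-1}J_{jl}(\nu,\mu)\mu^{-\alpha-1/2}d\mu&=\frac{\nu^{-1/2}\omega_l}{\omega_j(l-j)!}\,\mathrm B(j+c-\alpha,l-j+\alpha),\\
\int_{-\infty}^0(\nu-\mu)^{\alpha-1}J_{jl}(\nu,\mu)|\mu|^{-\alpha-1/2}d\mu&=\frac{\nu^{-1/2}\Gamma(j+l+d)}{\omega_j\omega_l}\,\mathrm B(j+c-\alpha,l+c).
\end{align*}
The first one is $0$ when $j>l$. As $\omega_k=\Gamma(k+c)/\gamma_k$, they equal $\Gamma(\alpha)\nu^{-1/2}P_{jl}$ and $\Gamma(\alpha)\nu^{-1/2}R_{jl}$. In the same way, with $t=1/\nu$,
$$\int_1^\infty(\nu-1)^{\alpha-1}J_{jk}(\nu,1)\nu^{-1/2}d\nu=\Gamma(\alpha)P_{jk}.$$
Now insert \eqref{eq:G} in \eqref{eq:Mtau} and integrate first in $\mu$.
\end{proof}

The identity $|\zeta|^{-s}|\zeta|^{-\beta}=|\zeta|^{-\beta-s}$ takes the following form. For $0<\beta<d+1$ put
\begin{equation}\label{eq:v}
v_k(\beta)=\Big(\frac{\Gamma(k+d)}{k!}\Big)^{1/2}\,\frac{\Gamma(d+1-\beta)}{\Gamma(\beta/2)^2}\,\frac{\Gamma(k+\beta/2)}{\Gamma(k+d+1-\beta/2)}.
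\end{equation}

\begin{prop}\label{prop:ground}
If $0<\beta<d+1-s$ and $\tau=\beta-(d+1-s)/2$, then
$$\sum_lM^{(d)}_{kl}(\tau)\,v_l(\beta)=v_k(\beta+s).$$
\end{prop}

\begin{proof}
The generating function gives, for $q>0$,
\begin{equation}\label{eq:expcoef}
(e^{-(2q+|\la|)y},e_k^\la)=\Big(\frac{\Gamma(k+d)}{k!}\Big)^{1/2}\Big(\frac{|\la|}2\Big)^{d/2}\frac{q^k}{(q+|\la|)^{k+d}}>0.
\end{equation}
Integrating in $q$, we find
$$U_\beta(\la,k):=\int_0^\infty W_\beta(\la,y)e_k^\la(y)y^{d-1}dy=2^{-d/2}|\la|^{\beta-1-d/2}v_k(\beta).$$
For $r>|\la-\mu|$ and $r'>|\mu|$, Parseval's formula reads
$$\sum_l(e^{-ry}e_k^\la,e_l^\mu)(e^{-r'y},e_l^\mu)=(e^{-(r+r')y},e_k^\la).$$
All terms here are positive, by \eqref{eq:pos} and \eqref{eq:expcoef}. We may therefore integrate in $r$ and $r'$ against the measures that define $W_s(\la-\mu,\cdot)$ and $W_\beta(\mu,\cdot)$, and then in $\mu$, using Tonelli's theorem. We have $W_s*W_\beta=W_{s+\beta}$, by the beta integral in each of the variables $p,q$ of \eqref{eq:laplace}. Hence
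$$\sum_l\int_\R\cG(\la,k;\mu,l)U_\beta(\mu,l)\,d\mu=U_{\beta+s}(\la,k).$$
Take $\la=1$ and note that $\beta-1-d/2=\tau-\alpha-1/2$.
\end{proof}

\section{The matrix representation}\label{sec:matrix}

We first reduce each term of \eqref{eq:weightsplit} to the matrix $M^{(d)}$.

\begin{prop}\label{prop:reduce}
Let $0<s<d+1$, let $F$ be as in \eqref{eq:exp}, and suppose that the numbers $\xi_k=\big(\int|\la|^s|F_k|^2d\la\big)^{1/2}$ and the sum on the right below are finite. Then
\begin{equation}\label{eq:reduce}
\iint|\zeta|^{-s}|F|^2y^{d-1}dy\,dw\le\sum_{k,l}M^{(d)}_{kl}\xi_k\xi_l,
\end{equation}
with strict inequality unless $F=0$. Conversely, let $(\xi_k)$ be a finitely supported real sequence. Then there are functions $F$ with $\int|\la|^s|F_k|^2d\la=\xi_k^2$ for which the left side of \eqref{eq:reduce} is arbitrarily close to the right side. In particular, $M^{(d)}$ is positive semidefinite.
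\end{prop}

\begin{proof}
Truncate the $F_k$, and apply \eqref{eq:form} and Fatou's lemma. The left side of \eqref{eq:reduce} is then at most $\sum_{k,l}\iint\cG\,|F_k(\la)||F_l(\mu)|\,d\la\,d\mu$. By the Cauchy--Schwarz inequality, the $(k,l)$ term is at most
$$\Big(\iint\cG\,|F_k(\la)|^2\Big|\frac\la\mu\Big|^{\alpha+\frac12}d\la\,d\mu\Big)^{\frac12}\Big(\iint\cG\,|F_l(\mu)|^2\Big|\frac\mu\la\Big|^{\alpha+\frac12}d\la\,d\mu\Big)^{\frac12}.$$
This equals $M^{(d)}_{kl}\xi_k\xi_l$, by homogeneity and Proposition \ref{prop:entries}. Suppose $\xi_k>0$. As $\cG>0$, equality in the $(k,k)$ term would force $|\la|^{\alpha+1/2}|F_k(\la)|$ to be a nonzero constant, which contradicts $\xi_k<\infty$.

For the converse, let $F_k(\la)=\xi_k(4L)^{-1/2}|\la|^{-\alpha-1/2}$ for $e^{-L}<|\la|<e^L$, and $F_k=0$ elsewhere. Then \eqref{eq:form} equals
$$\sum_{k,l}\xi_k\xi_l\int_\R\cG(1,k;\mu,l)|\mu|^{-\alpha-1/2}\Big(1-\frac{|\log|\mu||}{2L}\Big)_+d\mu,$$
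and we let $L\to\infty$.
\end{proof}

The next lemma shows that the constant harmonic gives the largest contribution.

\begin{lem}\label{lem:mono}
If $0<s<n+1$ and $d\ge n$, then $M^{(d)}_{kl}\le M_{kl}$ for all $k,l$.
\end{lem}

\begin{proof}
We show that $P_{jk}$ and $R_{jk}$ are nonincreasing in the real variable $d\ge n$. Recall that $\psi$ is increasing and concave, and that $\alpha<c\le d$. Hence $\delta_k=\psi(k+d)-\psi(k+c)$ is nonnegative and nonincreasing in $k$. Also $2\partial_d\log\gamma_k=-\delta_k$. For $j\le k$ we get
$$2\partial_d\log P_{jk}=\psi(j+c-\alpha)-\psi(j+c)-\delta_j+\delta_k\le0.$$
Similarly,
$$2\partial_d\log R_{jk}\le2\eta-\delta_j-\delta_k,\qquad\eta=\psi(j+k+d)-\psi(j+k+d+1-\alpha).$$
If $\alpha\le1$, then $\eta\le0$. If $\alpha>1$, then concavity and $d+1-\alpha>c$ give, for both $i=j$ and $i=k$,
$$\eta\le\psi(i+d)-\psi(i+d+1-\alpha)\le\delta_i.$$
In either case $\partial_d\log R_{jk}\le0$.
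\end{proof}

\begin{lem}\label{lem:compact}
Under the hypotheses of Theorem \ref{thm:opt}, $S$ is compact on $\ell^2$. Its norm $\rho$ is an eigenvalue with a positive eigenvector.
\end{lem}

\begin{proof}
By Stirling's formula $\gamma_k\to1$, and
\begin{equation}\label{eq:size}
\begin{aligned}
P_{jk}&\le C(j+1)^{-\alpha}(k-j+1)^{\alpha-1}\qquad(j\le k),\\
R_{jk}&\le C(j+1)^{-\alpha}(j+k+1)^{\alpha-1}.
\end{aligned}
\end{equation}
We have $S=\widetilde P^{\,t}(\widetilde P+\widetilde R)$, where $\widetilde P_{jk}=P_{jk}m_k^{-1/2}$ and $\widetilde R_{jk}=R_{jk}m_k^{-1/2}$.

The Ces\`aro-type matrix $(k-j+1)^{\alpha-1}(k+1)^{-\alpha}$, $j\le k$, is bounded on $\ell^2$, by the Schur test with the sequence $(k+1)^{-1/2}$. So $\widetilde P$ is the product of the compact diagonal matrix $(j+1)^{-\alpha}$ and a bounded matrix. The matrix $\widetilde R$ is Hilbert--Schmidt, because
$$\sum_{j,k}\frac{(j+k+1)^{s-2}}{(j+1)^s(k+1)^s}\le C\sum_k(k+1)^{-s}\sum_{j\ge k}(j+1)^{-2}<\infty.$$
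Thus $S$ is compact. It is symmetric and positive semidefinite, so its quadratic form attains the maximum $\rho$ on the unit sphere. Since all its entries are positive, the absolute value of a maximizer is again a maximizer. It is then an eigenvector, and the eigenvalue equation shows that it is positive.
\end{proof}

\section{Ground states and Hardy inequalities}\label{sec:hardy}

In this section $v_k(\beta)$ and $M_{kl}(\tau)$ are taken with $d=n$. Note that
\begin{equation}\label{eq:ray}
\rho=\max\Big\{\sum_{k,l}M_{kl}\xi_k\xi_l:\ \sum_km_k\xi_k^2=1\Big\},
\end{equation}
and that by Lemma \ref{lem:compact} there is a maximizer with all $\xi_k>0$.

\subsection{Proof of Theorems \ref{thm:opt} and \ref{thm:closed}}

Let $f\in W^{s,2}(\He^n)$, and put $\xi_{Y,k}=\big(\int|\la|^s|F_{Y,k}|^2d\la\big)^{1/2}$. Using in turn \eqref{eq:weightsplit}, Proposition \ref{prop:reduce}, Lemma \ref{lem:mono}, \eqref{eq:ray} and \eqref{eq:energysplit}, we obtain
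$$4^s\int_{\He^n}\frac{|f|^2}{|x|^{2s}}\,dx\le\sum_Y\sum_{k,l}M_{kl}\xi_{Y,k}\xi_{Y,l}\le\rho\sum_Y\sum_km_k\xi_{Y,k}^2\le\rho\,\langle Af,f\rangle.$$
The first inequality is strict if $f\ne0$. For radial $f$ only the term with $d_Y=n$ is present, and \eqref{eq:energysplit} is an equality. Finitely supported sequences approach the maximum in \eqref{eq:ray}. So the second part of Proposition \ref{prop:reduce} shows that $4^s/\rho$ cannot be improved, even for radial functions. The same approximation gives the statement about finite sections.

For any positive sequence $v$ we have $2\xi_k\xi_l\le\xi_k^2v_l/v_k+\xi_l^2v_k/v_l$. Hence
$$\sum_{k,l}M_{kl}\xi_k\xi_l\le\sum_k\frac{(Mv)_k}{v_k}\,\xi_k^2,$$
and $\rho$ is at most the supremum in \eqref{eq:minmax}. Equality holds when $v$ is a positive maximizer of \eqref{eq:ray}. This proves Theorem \ref{thm:opt}.

For Theorem \ref{thm:closed} we take $\beta=2a$ in Proposition \ref{prop:ground}, so that $\tau=0$. This corresponds to the ground state $|x|^{-(N-s)}$. With $u_k=v_k(2a)$ and $\varphi_k=v_k(2b)$, a comparison of \eqref{eq:v}, \eqref{eq:mstar} and \eqref{eq:K} gives
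\begin{equation}\label{eq:Mu}
(Mu)_k=\varphi_k=\frac{4^s}{K_{n,s}}\,m_k^*u_k.
\end{equation}
By \eqref{eq:minmax}, the eigenvalue $\rho$ belonging to $\Theta_s$ is at most $4^s/K_{n,s}$. On the other hand,
\begin{equation}\label{eq:pi}
\pi_k:=u_k\varphi_k=\text{const}\cdot\frac{\Gamma(k+n)\Gamma(k+a)\Gamma(k+b)}{k!\,\Gamma(k+N-a)\Gamma(k+N-b)}=O(k^{-2}).
\end{equation}
So $(\sqrt{m_k^*}\,u_k)$ belongs to $\ell^2$, and it is an eigenvector of $S$ with eigenvalue $4^s/K_{n,s}$. Therefore $C(\Theta_s)=K_{n,s}$. \qed

\medskip
When $s=2$ we have $b=a+1$, $m_k^*=(2k+n)^2-N^2/4$ and $K_{n,2}=(n-1)^3(n+1)$. This is the Rellich inequality stated in the introduction.

\subsection{Proof of Theorem \ref{thm:bounds}}\label{sub:bounds}

Let $A$ be $\cL_s$, $\cL^s$ or $\Lambda_s$, and let $\xi$ be a positive maximizer of \eqref{eq:ray}. By the previous subsection and Lemma \ref{lem:order},
$$\rho=\sum_{k,l}M_{kl}\xi_k\xi_l\le\frac{4^s}{K_{n,s}}\sum_km_k^*\xi_k^2<\frac{4^s}{K_{n,s}}.$$
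So $C(A)>K_{n,s}$. The ordering of the three constants for $s<1$ also follows from Lemma \ref{lem:order}.

Next let $A=\Lambda_s$, $0<s<1$. We take $\beta=n$ in Proposition \ref{prop:ground}, which corresponds to the ground state $|x|^{-2n}$ used in \cite{RT1}. Now $\tau=(n-1+s)/2>0$. With $v_k=v_k(n)$, formulas \eqref{eq:v}, \eqref{eq:mult} and \eqref{eq:B} give
$$\sum_lM_{kl}(\tau)v_l=v_k(n+s)=\frac{4^s}{B_{n,s}}\,m_kv_k.$$
Since $\tau\ne0$, the Cauchy--Schwarz inequality in \eqref{eq:Mtau} is strict, and \eqref{eq:sym} yields $M_{kl}^2<M_{kl}(\tau)M_{lk}(\tau)$. Hence
$$\rho<\frac12\sum_{k,l}\Big(M_{kl}(\tau)\frac{v_l}{v_k}\xi_k^2+M_{lk}(\tau)\frac{v_k}{v_l}\xi_l^2\Big)=\frac{4^s}{B_{n,s}}.$$
That is, $C(\Lambda_s)>B_{n,s}$.

It remains to bound $C(\cL_s)$ from above. We need an estimate for the partial sums of the sequence \eqref{eq:pi}.

\begin{lem}\label{lem:partial}
For every $j\ge0$,
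$$Nab\sum_{k=0}^j\pi_k\le Z_j:=\pi_j(j+N)(j+a)(j+b).$$
\end{lem}

\begin{proof}
There is equality for $j=0$. It suffices to show that $Z_{j-1}\le Z_j-Nab\,\pi_j$ for $j\ge1$. Put $t=j+n$, so that $t\ge N\ge2$ and $t>b>a>0$. From $N=2(a+b)$ and from \eqref{eq:pi} we get, respectively,
$$Z_j-Nab\,\pi_j=\pi_j\,j\,(t+1-a)(t+1-b),\qquad Z_{j-1}=\pi_j\,j\,(t-a)(t-b)\frac t{t-1}.$$
The claim follows, since
$$\Big(1+\frac1{t-a}\Big)\Big(1+\frac1{t-b}\Big)\ge1+\frac2t\ge\frac t{t-1}.\qedhere$$
\end{proof}

Let $m_k=2^s\Gamma(k+2b)/\Gamma(k+2a)$ be the sequence belonging to $\cL_s$. Put $r_k=m_k^*/m_k$, so that $0<r_k<1$ and $r_k\to1$. We use the trial sequence $\xi_k=\varphi_k/m_k$. By \eqref{eq:Mu},
$$\Sigma:=\sum_km_k\xi_k^2=\sum_k\xi_k(Mu)_k=\frac{4^s}{K_{n,s}}\sum_k\pi_kr_k.$$
As $M$ is positive semidefinite, $\Sigma^2\le\langle M\xi,\xi\rangle\langle Mu,u\rangle\le\rho\,\Sigma\sum_k\pi_k$. Therefore
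\begin{equation}\label{eq:upper}
C(\cL_s)\le K_{n,s}\,\frac{\sum_k\pi_k}{\sum_k\pi_kr_k}.
\end{equation}
Using \eqref{eq:ab}, we compute
$$\frac{r_{j+1}}{r_j}=\frac{(j+N-a)(j+b)(j+2a)}{(j+a)(j+N-b)(j+2b)}=1+\frac{sab}{(j+a)(j+N-b)(j+2b)}.$$
Write $1-r_k=\sum_{j\ge k}(r_{j+1}-r_j)$ and apply Lemma \ref{lem:partial}:
\begin{align*}
\sum_k\pi_k(1-r_k)&=\sum_j(r_{j+1}-r_j)\sum_{k\le j}\pi_k\\
&\le\frac sN\sum_j\pi_jr_j\frac{(j+N)(j+b)}{(j+N-b)(j+2b)}<\frac sN\sum_j\pi_jr_j.
\end{align*}
In the last step we used that the denominator exceeds the numerator by $2ab$. So the quotient in \eqref{eq:upper} is less than $1+s/N$, and Theorem \ref{thm:bounds} is proved. \qed

\begin{rem}\label{rem:end}
By Theorem \ref{thm:bounds}, $C(\cL_s)/K_{n,s}\to1$ as $s\to0$. As $s\to N$ this ratio tends to $2$. Indeed, with $\varepsilon=(N-s)/2$,
$$M_{00}\sim\frac{2}{\Gamma(N/2)^2\varepsilon^2},\qquad m_0\sim2^N\Gamma(N)\varepsilon,\qquad K_{n,s}\sim\frac{8^N}4\Gamma(N)\Gamma(N/2)^2\varepsilon^3.$$
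The bounds \eqref{eq:size} hold with $C=O(1/\varepsilon)$, and $(k+1)^s/m_k$ is bounded uniformly for $k\ge1$ and small $\varepsilon$. The proof of Lemma \ref{lem:compact} then gives $\rho=M_{00}/m_0+O(\varepsilon^{-5/2})$, and the claim follows.
\end{rem}

\subsection{Proof of Corollary \ref{cor:up}}

The first inequality follows from Theorems \ref{thm:closed} and \ref{thm:bounds}, since $1\le\||x|^sf\|_2\,\||x|^{-s}f\|_2$. For the second, Theorem \ref{thm:bounds} gives
$$\Big\langle\frac{\cL^s-1}sf,f\Big\rangle\ge\int_{\He^n}\frac{K_{n,s}|x|^{-2s}-1}s\,|f(x)|^2\,dx.$$
Let $s\to0$, using monotone convergence on the left and dominated convergence on the right. We have $K_{n,0}=1$, and the derivative of $K_{n,s}$ at $s=0$ is $\log8+\psi(N/2)+\psi(N/4)$. \qed

\section{The optimal constant in large dimensions}\label{sec:asym}

We treat $s=1$ directly, and then reduce the other values of $s$ to this one. Write $C_n=C(\cL)$.

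\subsection{The sublaplacian}

\begin{prop}\label{prop:s1}
For $n\ge2$ we have $C_n\ge n\sqrt{n^2-(4-2\sqrt2)n}$. Moreover, $C_n=n^2-(2-\sqrt2)n+O(1)$ as $n\to\infty$.
\end{prop}

\begin{proof}
On real functions of $(y,w)$ we have $|\nabla F|^2=y(F_y^2+F_w^2)$ and $\cL F=-y(F_{yy}+F_{ww})-nF_y$. Write $\zeta=re^{i\theta}$, $|\theta|<\pi/2$, and let
$$\Omega=r^{-n/2}(\cos\theta)^{-\sigma},\qquad\sigma=\frac{2-\sqrt2}4\,n.$$
A direct computation and the arithmetic-geometric mean inequality give, for $z\ne0$,
\begin{align*}
\frac{\cL\Omega}\Omega&=\frac1r\Big[\Big(\frac n2-\sigma\Big)^2\cos\theta+\frac{\sigma(n-1-\sigma)}{\cos\theta}\Big]\\
&\ge\frac{8(\frac n2-\sigma)\sqrt{\sigma(n-1-\sigma)}}{|x|^2}=\frac{n\sqrt{n^2-8\sigma}}{|x|^2}.
\end{align*}
For $f\in C_0^\infty(\{z\ne0\})$, integration by parts gives
$$\int\Big(|\nabla f|^2-\frac{\cL\Omega}\Omega|f|^2\Big)dx=\int\Omega^2|\nabla(f/\Omega)|^2dx\ge0.$$
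Such functions are dense in $W^{1,2}(\He^n)$ when $n\ge2$, as one sees by cutting off at $|z|=\varepsilon$. This proves the lower bound.

For the upper bound put $\nu=n-2\sigma=n/\sqrt2>1$ and $I_\nu=\int_{-\pi/2}^{\pi/2}\cos^\nu\theta\,d\theta$. Let $f=\Omega\,\chi(L^{-1}\log r)$ with a real nonzero $\chi\in C_0^\infty(\R)$. This is $|z|^{-2\sigma}$ times a test function, so $f\in W^{1,2}(\He^n)$ because $\nu>1$. Inserting $f$ in \eqref{eq:hardy} and letting $L\to\infty$, we get
$$C_n\le\frac{n^2I_\nu+4\sigma^2(I_{\nu-2}-I_\nu)}{I_{\nu-1}}=\Big(n^2+\frac{4\sigma^2}{\nu-1}\Big)\frac{I_\nu}{I_{\nu-1}}.$$
Since $I_\nu/I_{\nu-1}=1-\frac1{2\nu}+O(\nu^{-2})$, the right side is
$$n^2+\frac{4\sigma^2}\nu-\frac{n^2}{2\nu}+O(1)=n^2-(2-\sqrt2)n+O(1).$$
The lower bound has the same expansion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}

By the last part of Lemma \ref{lem:order}, it is enough to consider $\cL^s$. Fix an integer $j\ge1$ with $2j\ge s$, and let $n$ be large.

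We first estimate $C(\cL^{2j})$ by iterating weighted inequalities, in the manner of E. B. Davies and A. M. Hinz \cite{DH}. Let $f\in C_0^\infty(\He^n)$ be real and let $1\le\beta\le2j-1$. Then $h=|x|^{-\beta}f$ belongs to $W^{1,2}(\He^n)$. Since $|\nabla|x||=|z|/|x|\le1$,
\begin{align*}
\langle\cL f,|x|^{-2\beta}f\rangle&=\int|\nabla h|^2dx-\beta^2\int\frac{|\nabla|x||^2}{|x|^2}h^2\,dx\\
&\ge(C_n-\beta^2)\,\||x|^{-\beta-1}f\|_2^2.
\end{align*}
By the Cauchy--Schwarz inequality, $\||x|^{1-\beta}\cL f\|_2\ge(C_n-\beta^2)\||x|^{-\beta-1}f\|_2$. We apply this with $\beta=1,3,\dots,2j-1$ to $\cL^{j-1}f,\dots,\cL f,f$, and obtain
\begin{equation}\label{eq:iter}
C(\cL^{2j})\ge\prod_{i=1}^j\big(C_n-(2i-1)^2\big)^2=C_n^{2j}\big(1+O(n^{-2})\big).
\end{equation}

Next, $C(\cL^t)^{-1/2}$ is the norm of $|x|^{-t}\cL^{-t/2}$ on $L^2(\He^n)$. Imaginary powers of $|x|$ and of $\cL$ are unitary, so the three lines theorem shows that this norm is log-convex in $t\in[0,N)$. Hence
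$$\Psi(t)=\log C(\cL^t)-t\log C_n$$
is concave, with $\Psi(0)=\Psi(1)=0$. It follows that $\Psi(2j)\le\Psi(t)\le0$ for $1\le t\le2j$, and that $0\le\Psi(t)\le-\Psi(2)\le-\Psi(2j)$ for $0\le t\le1$. By \eqref{eq:iter}, $\Psi(2j)\ge-O(n^{-2})$. Thus $\Psi(s)=O(n^{-2})$, and Proposition \ref{prop:s1} gives
\begin{equation}\label{eq:logexp}
\log C(\cL^s)=2s\log n-\frac{(2-\sqrt2)s}n+O(n^{-2}).
\end{equation}

Finally, by Stirling's series, the logarithm of $c_0c_1^n\prod_i\Gamma(p_in+q_i)^{e_i}$ is a linear combination of $n\log n$, $n$, $\log n$ and $1$, plus
$$\frac1n\sum_i\frac{e_i(q_i^2-q_i+\frac16)}{2p_i}+O(n^{-2}).$$
The coefficient of $1/n$ here is rational. The one in \eqref{eq:logexp} is irrational when $s$ is rational. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BCG} H. Bahouri, J.-Y. Chemin and I. Gallagher, Refined Hardy inequalities, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{5} (2006), 375--391.

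\bibitem{Be1} W. Beckner, Pitt's inequality and the uncertainty principle, \textit{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1897--1905.

\bibitem{Be2} W. Beckner, Sharp inequalities and geometric manifolds, \textit{J. Fourier Anal. Appl.} \textbf{3} (1997), 825--836.

\bibitem{CCR} P. Ciatti, M. G. Cowling and F. Ricci, Hardy and uncertainty inequalities on stratified Lie groups, \textit{Adv. Math.} \textbf{277} (2015), 365--387.

\bibitem{CH} M. Cowling and U. Haagerup, Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one, \textit{Invent. Math.} \textbf{96} (1989), 507--549.

\bibitem{DFFP} L. D'Arca, L. Fanelli, V. Franceschi and D. Prandi, Unweighted Hardy inequalities on the Heisenberg group and in step-two Carnot groups, arXiv:2603.04086 (2026).

\bibitem{DH} E. B. Davies and A. M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, \textit{Math. Z.} \textbf{227} (1998), 511--523.

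\bibitem{Fo} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, \textit{Ark. Mat.} \textbf{13} (1975), 161--207.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, \textit{J. Amer. Math. Soc.} \textbf{21} (2008), 925--950.

\bibitem{GL} N. Garofalo and E. Lanconelli, Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{40} (1990), 313--356.

\bibitem{He} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \textit{Comm. Math. Phys.} \textbf{53} (1977), 285--294.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The stability and instability of relativistic matter, \textit{Comm. Math. Phys.} \textbf{118} (1988), 177--213.

\bibitem{RT1} L. Roncal and S. Thangavelu, Hardy's inequality for fractional powers of the sublaplacian on the Heisenberg group, \textit{Adv. Math.} \textbf{302} (2016), 106--158; arXiv:1508.00714.

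\bibitem{RT2} L. Roncal and S. Thangavelu, An extension problem and trace Hardy inequality for the sublaplacian on $H$-type groups, \textit{Int. Math. Res. Not. IMRN} (2020), 4238--4294; arXiv:1708.09258.

\bibitem{Th} S. Thangavelu, \textit{An Introduction to the Uncertainty Principle: Hardy's Theorem on Lie Groups}, Progress in Mathematics \textbf{217}, Birkh\"auser, Boston, 2004.

\bibitem{Ya} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, \textit{J. Funct. Anal.} \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
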